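\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\prt}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Existence and stability of simple waves\\ in a two-component Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rarefaction wave by which one component of a Bose-Einstein condensate spreads into the other, for arbitrary miscible repulsive interactions. A regular wave of this kind exists if and only if the ratio of the densities is below a critical value. For equal intra-species constants this value tends to $1/4$ at weak coupling and to $1$ at the miscibility boundary. We prove that every regular polarization rarefaction wave, whatever its amplitude, is nonlinearly stable for all times under the full, non-integrable Gross-Pitaevskii equations. In the variable $x/t$, nearby solutions converge to it in $L^2$ at the rate $t^{-1/2}$. If one component is dilute, the initial step may have any fixed smooth shape, and under an explicit condition on the interaction constants the result extends to structures made of three rarefaction waves.
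\end{abstract}

\noindent{\it Keywords}: two-component condensates, simple waves, Riemann problem, counterflow, modulated energy

\section{Introduction}

The decay of an initial step is a basic problem in the dynamics of Bose-Einstein condensates. In a two-component condensate it involves both density waves and polarization waves, and in the latter the components flow through each other. Near the miscibility boundary the polarization mode decouples \cite{QPS} and obeys the integrable Landau-Lifshitz equation, whose Riemann problem was classified by Whitham theory in \cite{IKCP}. For general interactions, Ivanov and Kamchatnov \cite{IK} described simple waves by the equations found by Ovsyannikov for two-layer shallow water \cite{Ovs}. They solved them numerically and approximately, for weak and for nearly critical coupling, and compared the results with simulations of the Gross-Pitaevskii (GP) equations. This leaves two questions. The first is when such a wave exists, since two-layer flows can lose hyperbolicity \cite{VM}. The second is whether solutions of the GP equations really approach it. Rigorous asymptotics are known from inverse scattering for steps in one component \cite{Jenkins,WY} and for the Manakov system on a nonzero background \cite{GZW}; the dispersionless Manakov system was analysed in \cite{AB}. Without integrability, the modulated energy method \cite{Brenier,LZ} has been applied to coupled GP equations on finite time intervals and with a common limiting velocity of the components; unequal velocities are singled out as a difficulty in \cite{GLL}.

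In this paper we address both questions for all miscible repulsive interactions. We show that there is a sharp critical concentration for the existence of the wave and bound it explicitly. We then construct a functional which controls the deviation from the wave for infinite time, in spite of the counterflow and of the vacuum edge of one component. To our knowledge, this is the first proof that a polarization simple wave is the long-time state of the non-integrable GP system.

\section{The model}

We consider the equations
\begin{equation}\label{GP}
\ii\prt_t\psi_i=-\tfrac12\prt_x^2\psi_i+\sum_jg_{ij}|\psi_j|^2\psi_i,\qquad i,j=1,2,
\end{equation}
with positive constants $g_{ij}=g_{ji}$, and use the notation
\[
\kappa=\frac{g_{12}}{\sqrt{g_{11}g_{22}}},\qquad m=\sqrt{1-\kappa^2},\qquad
\alpha=\frac{g_{12}}{g_{22}},\qquad \nu=\frac{g_{12}}{g_{11}}.
\]
Miscibility, $\kappa<1$, is assumed throughout. Where $\psi_i\ne0$, the density $\rho_i=|\psi_i|^2$ and the velocity $u_i=\prt_x\arg\psi_i$ obey
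\begin{equation}\label{hydro}
\prt_t\rho_i+\prt_x(\rho_iu_i)=0,\qquad
\prt_tu_i+\prt_x\Big(\frac{u_i^2}2+\sum_jg_{ij}\rho_j+\Omega_i\Big)=0,
\end{equation}
where $\Omega_i=-\prt_x^2\sqrt{\rho_i}/(2\sqrt{\rho_i})$ is the dispersive term.

We call initial data \emph{step-like} if each $\psi_i$ is the sum of an $H^1(\mathbb R)$ function and a smooth function equal to one plane wave near $-\infty$ and to another near $+\infty$. Zero amplitude is allowed. Subtracting a smooth interpolation of the two plane-wave solutions gives a cubic Schr\"odinger system with smooth bounded coefficients and a compactly supported source. Since $H^s$ is an algebra for $s\ge1$, the usual contraction argument gives a unique solution. It depends continuously on the data, and it persists with its regularity while $\sup|\psi_i|$ stays bounded. It is therefore enough to prove our estimates for smooth solutions.

\section{Simple waves}

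Self-similar solutions $\rho_i=R_i(c)$, $u_i=U_i(c)$, $c=x/t$, of (\ref{hydro}) without $\Omega_i$ satisfy
\begin{equation}\label{S}
R_iU_i'+w_iR_i'=0,\qquad w_iU_i'+\sum_jg_{ij}R_j'=0,\qquad w_i=U_i-c.
\end{equation}
As in \cite{IK,Ovs}, we put $\sigma_i=\sqrt{g_{ii}R_i}$ and $v_i=w_i/\sigma_i$. With $P=1-v_1^2$ and $Q=1-v_2^2$, the characteristic equation is $PQ=\kappa^2$. The polarization mode is its closed branch $P,Q>0$. By reflection symmetry we take the half with $v_2<0$,
\[
v_1=m\sin\theta,\qquad v_2=-\frac{m\cos\theta}{\Delta},\qquad
\Delta=\sqrt P=\sqrt{1-m^2\sin^2\theta},\qquad |\theta|<\frac\pi2,
\]
and introduce
\[
q=\frac{\sigma_2}{\sigma_1},\qquad z=\frac{q\tan\theta}{\Delta}.
\]
Equations (\ref{S}) become
\[
dU_i=-2v_i\,d\sigma_i,\qquad dc=-3v_i\,d\sigma_i-\sigma_i\,dv_i,\qquad P\,d\sigma_1+\alpha q\,d\sigma_2=0.
\]
We equate the two expressions for $dc$ and use $dv_1=m\cos\theta\,d\theta$ and $q\,dv_2=Qz\,dv_1$. As expected from Galilean and scale invariance, a single equation remains,
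\begin{equation}\label{ode}
\frac{d\theta}{dq}=-\frac{3\Delta(1-\alpha z)}{(P+\alpha q^2)(1-Qz)},
\end{equation}
followed by the quadratures
\begin{equation}\label{quad}
\frac{d\ln\sigma_1}{dq}=-\frac{\alpha q}{P+\alpha q^2},\qquad
\frac{dc}{dq}=\frac{3m\sigma_1\Delta\cos\theta}{P+\alpha q^2}\,\frac{1-\alpha Qz^2}{1-Qz}.
\end{equation}

We call a wave \emph{regular} if on a closed interval of $q\ge0$ it satisfies
\begin{equation}\label{reg}
|\theta|<\pi/2,\qquad Qz<1,\qquad \alpha Qz^2<1.
\end{equation}
At a fixed state with $q>0$, the derivative $\prt_c(PQ)$ is proportional to $1-Qz$. Thus two characteristic velocities merge at $Qz=1$, which is the threshold of the counterflow instability \cite{Law}. At $\alpha Qz^2=1$ genuine nonlinearity is lost. In a regular wave $dc/dq>0$, so $\sigma_i$ and $U_i$ are analytic functions of $c$ on a closed interval $[s_-,s_+]$. For $q>0$ we have $R_2'>0$ and $U_2'>0$. At a vacuum edge $q=0$ we have $w_2=0$ and $U_2'=2/3$.

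The relations above give $U_1'/U_2'=\alpha z$ and $R_1'U_1'/(R_2'U_2')=-Qz$. Hence, in a regular wave with $q>0$,
\begin{equation}\label{signs}
\sum_iR_i'U_i'=R_2'U_2'(1-Qz)>0,\qquad
\sum_iR_i'U_i'^2=R_2'U_2'^2(1-\alpha Qz^2)>0.
\end{equation}
These two inequalities will be the source of stability.

\section{Solution of the Riemann problem}

Let both components be at rest for $x>0$, with densities $\rho_i^R$, and let the second one be absent for $x<0$. We define the concentration
\[
n=q_0^2=\frac{g_{22}\rho_2^R}{g_{11}\rho_1^R}.
\]
Since
\begin{equation}\label{rel}
U_1-U_2=\frac{m\sigma_1\cos\theta}{\Delta}(q+\Delta\tan\theta),\qquad
\frac{d(\Delta\tan\theta)}{d\theta}=\Delta(1+Q\tan^2\theta),
\end{equation}
the wave starts at the unique $\theta_0<0$ with $\Delta\tan\theta_0=-q_0$. We must follow (\ref{ode}) from there down to $q=0$. The end point fixes both the density $R_1(s_-)$ and the velocity $U_1(s_-)$ of the left state.

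\subsection{Critical concentration}

We shall show the following. \emph{There is a number $n_c\in(0,\infty)$, depending only on $\kappa$ and $\alpha$, such that the wave is regular on $0\le q\le q_0$ if and only if $n<n_c$. If $\alpha\le6$, then $n_c>1/4$. If $g_{11}=g_{22}$, then}
\begin{equation}\label{low}
\tan^2\frac{\pi\kappa}{12-8\kappa}\le n_c\le1,
\end{equation}
\begin{equation}\label{up}
n_c\le\frac{4(1+\kappa)^2E^2}{(2-\kappa)^4}\quad\text{for }\kappa\le0.1,\qquad E=\int_0^{\pi/2}\Delta\,d\theta,
\end{equation}
\emph{and for $n_c<n<1$ the wave reaches $Qz=1$ at a positive density $R_2$.}

Consider first the initial arc, on which $\theta\le0$. As $q$ decreases, $\theta$ increases, while $|z|$ and $Q$ decrease. The line $\theta=0$ can be crossed only once. On this arc $U_1$ increases and $U_2$ decreases, so (\ref{rel}) gives $q\ge\Delta|\tan\theta|$, strictly after the starting point. Consequently,
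\begin{equation}\label{arc}
\tan^2\theta\le|z|\le q^2/P,\qquad P\ge1-q^2\qquad(\theta\le0).
\end{equation}
The arc is regular exactly when the starting value of $\alpha Qz^2$, namely $\alpha Qq_0^4/P^2$, is less than $1$. This value increases without bound with $q_0$. For $g_{11}=g_{22}$ we have $\alpha=\kappa$, and the value is $1$ at $q_0=1$, where $P=Q=\kappa$. For $q_0<1$ we then have $Q<\kappa<P$ on the initial arc.

Each integral curve lies above the curve $\Delta\tan\theta=-q$ of starting points, and integral curves do not cross. A smaller $q_0$ therefore gives a smaller $\theta$ at each $q$. For $\theta>0$ both $Qz$ and $\alpha Qz^2$ increase with $\theta$ at fixed $q$. It follows that regularity for one $q_0$ implies regularity for all smaller ones. By continuous dependence, the set of regular $q_0$ is open and contains all small values. This proves the existence of $n_c$ and the upper bound in (\ref{low}).

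Next let $\alpha\le6$ and $q_0\le1/2$. By (\ref{arc}) the starting value of $\alpha Qz^2$ is at most $\alpha/9<1$. On the initial arc,
\[
\frac{d}{dq}(3q+\Delta\tan\theta)=3\left[1-\frac{1+Q\tan^2\theta}{1+Q|z|}\cdot\frac{1+\alpha|z|}{1+\alpha q^2/P}\right]>0\qquad(q<q_0).
\]
If the curve reaches $\theta=0$, it thus does so with $3q<2q_0\le1$. For $\theta\ge0$ put $S=\sin\theta+3q\cos\theta/\Delta$. As long as $z\le1/6$,
\[
\frac{dS}{dq}=\frac{3\cos\theta}{\Delta}\left[1-\frac{P(1-3Qz)(1-\alpha z)}{(P+\alpha q^2)(1-Qz)}\right]\ge0,
\]
so $S$ does not exceed its value at $\theta=0$, which is less than $1$. This keeps $\theta$ away from $\pi/2$ and gives $z\le\sin\theta/[3(1+\sin\theta)]<1/6$. The curve is therefore regular down to $q=0$, and $n_c>1/4$.

For the rest of this subsection $g_{11}=g_{22}$. Put $\omega=\arctan q$ and $\lambda=3(2-\kappa)/\kappa$, and suppose that $\omega_0=\arctan q_0<\pi\kappa/(12-8\kappa)$. This means $(\lambda-1)\omega_0<\pi/2$. The ratio $(1-\kappa z)/(1-Qz)$ is at most $2-\kappa$ on the initial arc, where $|z|<1/\kappa$ and $Q\ge\kappa^2$. The same bound holds for $0\le z\le1/2$, because $Q\le1$. Since $\kappa\le\Delta\le1$, equation (\ref{ode}) gives $-d\theta/d\omega\le\lambda$. Together with $\theta_0\le-\omega_0$ this yields
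\[
\theta+\lambda\omega\le(\lambda-1)\omega_0<\pi/2 .
\]
For $\theta>0$ we obtain $z\le\tan\omega/(\kappa\tan\lambda\omega)\le1/(\kappa\lambda)\le1/3$. Thus $z$ never reaches $1/2$, the curve is regular, and (\ref{low}) follows.

To prove (\ref{up}), take a regular curve with $q_0^2\le1/2$ and $\kappa\le0.1$. For $\theta>0$,
\[
\frac qz\frac{dz}{dq}=1-\frac{3z(1-\kappa z)}{1-Qz}\cdot
\frac{1+m^2\sin^2\theta\cos^2\theta/P}{\sin^2\theta+\kappa z^2\cos^2\theta}.
\]
This is negative at $z=1/2$. Since $z=0$ at $q=0$, we have $z<1/2$. Now follow the part with $\theta>0$, if there is one, from $q=0$. While $q\le\Delta$, we have $-dq/d\theta\le M\Delta/3$, where $M=2(1+\kappa)/(2-\kappa)$. As $\Delta$ grows in this direction, $q\le\pi M\Delta/6<\Delta$. The bound thus persists, and $q\le ME/3$ at $\theta=0$. On the initial arc $q^2\le1/2\le P$ and $Q<\kappa$, so $-dq/d\theta\le(1+\kappa)\Delta/3$. Also $\int_{\theta_0}^0\Delta\,d\theta\le q_0$ by (\ref{rel}). Hence
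\[
q_0\le\tfrac13ME+\tfrac13(1+\kappa)q_0,\qquad\text{that is,}\qquad q_0\le\frac{ME}{2-\kappa}.
\]
The last expression increases with $\kappa$. At $\kappa=0.1$ the complete elliptic integral is $E\approx1.016$, and the expression is below $0.62<1/\sqrt2$. As the regular values of $q_0$ form an interval, (\ref{up}) follows.

Finally, let $q<1$, $\theta>0$ and $Qz<1$. Then $\kappa z<1$. This is clear if $Q\ge\kappa$; otherwise $P>\kappa>Q$, so $\Delta\tan\theta=|v_1/v_2|<1$ and $z<1/P$. Thus $\theta$ is monotonic and $\kappa Qz^2<1$. An irregular curve with $n<1$ must therefore either reach $Qz=1$ at $q>0$ or tend to the point $q=0$, $\xi\equiv\pi/2-\theta=0$. Near this point, (\ref{ode}) describes the orbits of a smooth vector field with linear part
\[
\dot q=\kappa\xi-q,\qquad \dot\xi=3(\xi-q).
\]
This is a saddle. On its separatrices $Qz\to(2\pm\sqrt{4-3\kappa})^{-1}$, so only one of them lies in $Qz<1$. If a curve with $n>n_c$ ended at the saddle, the ordering of the curves would force all those with concentrations in $[n_c,n]$ to end there too. This is impossible, and the last assertion is proved.

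In particular, $n_c\to1/4$ as $\kappa\to0$ and $n_c\to1$ as $\kappa\to1$. The examples of \cite{IK} have $n=3/7$. For their $\kappa=0.9$, the bound (\ref{low}) gives $n_c\ge\tan^2(3\pi/16)>0.44$, so the wave is regular. For their $\kappa=0.1$, the bound (\ref{up}) gives $n_c<0.39$. In that example the exact simple wave starting from rest meets the instability threshold before the second component is exhausted.

\subsection{Energy estimate for the Gross-Pitaevskii equations}

We now restore dispersion. Let $(R_i,U_i)$ be a continuous solution of (\ref{S}) on the whole line, with $R_i\ge0$. Where $R_2=0$, the function $U_2$ is only auxiliary. We add one more continuous function $V(c)$ and write $Y=(R_1,R_2,U_1,U_2,V)$. We assume that $Y$ is constant outside a bounded interval, and that this interval consists of finitely many closed pieces on which $Y$ is $C^2$. Put
\[
W_i=U_i-V,\qquad K_i=R_iW_i,\qquad \Gamma=\tfrac12\sum_{i,j}g_{ij}a_ia_j,
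\]
and define two quadratic forms in the six variables $X=(a_i,p_i,\beta_i)$:
\begin{align}
\cH&=\frac12\sum_i(p_i^2+\beta_i^2)+\Gamma+\sum_i\frac{W_ia_i\beta_i}{\sqrt{R_i}},\label{Hform}\\
\cD&=V'\Big[\sum_i(p_i^2+\beta_i^2)+\Gamma\Big]
+\sum_i\frac{K_i'}{R_i}\Big[\frac{\beta_i^2-p_i^2}2-\frac{w_ia_i\beta_i}{\sqrt{R_i}}\Big].\label{Dform}
\end{align}
We call $V$ \emph{admissible} if, for some $\gamma>0$:
\begin{itemize}
\item[(i)] $R_1\ge\gamma$, and $V=U_2$ wherever $R_2<\gamma$ (the terms with $W_2$ and $K_2$ are then omitted);
\item[(ii)] $\cH\ge\gamma|X|^2$ everywhere;
\item[(iii)] on each piece either $Y$ is constant or $\cD\ge\gamma|X|^2$.
\end{itemize}

Let $\tau=t+T$, where $T$ sets the initial width of the wave. We measure the deviation from the wave by
\[
d(t)^2=\sum_i\int\Big\{\big|\prt_x\psi_i-\ii U_i(x/\tau)\psi_i\big|^2+\big[\rho_i-R_i(x/\tau)\big]^2\Big\}dx .
\]
\emph{If an admissible $V$ exists, there are positive constants $\varepsilon,T_0,C$ such that for $T\ge T_0$ all step-like data with $d(0)\le\varepsilon$ give global solutions of (\ref{GP}), and}
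\begin{equation}\label{main}
d(t)+\max_i\sup_x|\rho_i-R_i(x/\tau)|\le C\big[d(0)+T^{-1/6}\big]\qquad\text{for all }t\ge0 .
\end{equation}
\emph{The constants depend only on $g_{ij}$, $\gamma$, the number of pieces, and bounds for their end points and for the $C^2$ norms of $Y$ on them.}

Note that (\ref{main}) is uniform in time, although the wave occupies a length proportional to $t$. The $L^2(dx)$ norm of $Y(x/\tau)-Y(x/t)$ is $O(Tt^{-1/2})$ at large $t$. Hence the densities and the currents $j_i={\rm Im}(\psi_i^*\prt_x\psi_i)$ satisfy
\begin{equation}\label{conv}
\int\Big\{|\rho_i(ct,t)-R_i(c)|^2+|j_i(ct,t)-R_i(c)U_i(c)|^2\Big\}dc=O(1/t),\qquad t\to\infty .
\end{equation}

The proof adds to the modulated energy \cite{Brenier,LZ} a renormalized momentum of the kind used for dark solitons \cite{Bar}. The hydrodynamic part of $\cH$ is the known symmetrizer of the two-layer equations, in which $V$ is a free parameter that is set equal to the velocity of one layer in \cite{Monj}. Smoothing a rarefaction wave and exploiting the sign of its gradient are standard in gas dynamics \cite{MN,CC}. The new step is to choose $V(c)$ so that the favourable sign survives counterflow, dispersion and the vacuum edge together.

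First we smooth the edges. Take a smooth $\eta\ge0$ supported in $[-1,1]$ with unit integral, and put
\[
c_y=\frac x\tau-\frac{y}{\tau^{2/3}},\qquad \langle F\rangle=\int F(c_y)\eta(y)\,dy,\qquad \bar Y=\langle Y\rangle .
\]
Subscripts $x$ and $t$ will denote derivatives. We have $\bar Y-Y(c_y)=O(\tau^{-2/3})$ for $|y|\le1$, and
\begin{equation}\label{der}
\bar Y_x=\frac{\langle Y'\rangle}{\tau},\qquad
\bar Y_t=-\frac{\langle cY'\rangle}{\tau}+O(\tau^{-5/3})\langle|Y'|\rangle .
\end{equation}
By (\ref{S}), the residuals
\[
e_i=\bar R_{i,t}+(\bar R_i\bar U_i)_x,\qquad
f_i=\bar U_{i,t}+\bar U_i\bar U_{i,x}+\sum_jg_{ij}\bar R_{j,x}
\]
are $O(\tau^{-5/3})$, and they are supported in $|x|\le C\tau$. Moreover, $\prt_x^2Y(x/\tau)$ is a measure of mass $O(1/\tau)$, and the smoothing length in $x$ is $\tau^{1/3}$. In terms of $L^p(dx)$ norms this gives
\begin{equation}\label{bounds}
\begin{gathered}
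\|e_i\|_2+\|f_i\|_2\le C\tau^{-7/6},\qquad \|\bar Y-Y(x/\tau)\|_2\le C\tau^{-1/6},\\
\|\bar Y_x\|_\infty+\|\bar Y_{xx}\|_1+\|\bar Y_{xx}\|_2\le C\tau^{-1},\qquad \|\bar Y_{xxx}\|_2\le C\tau^{-3/2}.
\end{gathered}
\end{equation}
The second line also holds for the product $\bar K_i\equiv\bar R_i\bar W_i$.

Choose $\Phi_i$ with $\Phi_{i,x}=\bar U_i$ and set
\[
\phi_i=e^{-\ii\Phi_i}\psi_i,\quad a_i=\rho_i-\bar R_i,\quad h_i=\sum_jg_{ij}a_j,\quad J_i={\rm Im}(\phi_i^*\phi_{i,x}).
\]
Where $\psi_i\neq0$, put also $b_i=u_i-\bar U_i$, $\beta_i=\sqrt{\rho_i}\,b_i$ and $p_i=(\sqrt{\rho_i})_x$. Then $J_i=\rho_ib_i$ and $p_i^2+\beta_i^2=|\phi_{i,x}|^2$; only this last combination will be needed near zeros of $\psi_2$. Let $N^2=\int|X|^2dx$. From $\|a_i\|_\infty^2\le2\|a_i\|_2\|a_{i,x}\|_2$ and $|\rho_{i,x}|\le2\sqrt{\rho_i}\,|\phi_{i,x}|$ we obtain
\begin{equation}\label{sob}
\|a_i\|_\infty\le C(N+\tau^{-1/2})\qquad\text{if }N\le1,\ \tau\ge1.
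\end{equation}
The same argument applies to $\rho_i-R_i(x/\tau)$ and $d$. By (\ref{bounds}), $|N-d|\le C\tau^{-1/6}$ whenever $N$ or $d$ is at most $1$.

We take $T_0$ large and work on a time interval where $N$ is below a small fixed constant. By (i) and (\ref{sob}), $\rho_1\ge\gamma/2$ everywhere and $\rho_2\ge\gamma/2$ on the support of $\bar W_2$. The functional
\[
H=H_0+\sum_i\int\bar W_ia_ib_i\,dx,\qquad H_0=\int\Big(\frac12\sum_i|\phi_{i,x}|^2+\Gamma\Big)dx,
\]
is therefore well defined. By (ii), $C^{-1}N^2\le H\le CN^2$.

To compute $dH/dt$ we omit the bars and the index $i$ through (\ref{D}). Equations (\ref{GP}) give
\[
\ii(\phi_t+U\phi_x+\tfrac12U_x\phi)+\tfrac12\phi_{xx}=(h+F)\phi,\qquad a_t+(Ua+J)_x=-e,
\]
where $F$ is real and $F_x=f$. Integration by parts yields
\begin{align*}
\frac d{dt}\int\tfrac12|\phi_x|^2dx&=\int\big[-U_x|\phi_x|^2+\tfrac14U_{xxx}\rho-J(h_x+f)\big]dx,\\
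\frac d{dt}\int\Gamma\,dx&=\sum\int\big[(Ua+J)h_x-he\big]dx,
\end{align*}
and so
\begin{equation}\label{dH0}
\frac{dH_0}{dt}=\sum\int\big[-U_x|\phi_x|^2+\tfrac14U_{xxx}\rho+Uah_x-Jf-he\big]dx .
\end{equation}
If $U_1\ne U_2$, the sum of the terms $Uah_x$ has no coefficient that decays in time. The momentum term removes this obstacle.

On the support of $W$ we have $b_t+(Ub+b^2/2+h+\Omega)_x=-f$, whence
\[
(ab)_t=-\big(Uab+\rho b^2-\tfrac12Rb^2\big)_x-U_xab-\tfrac12R_xb^2-ah_x-a\Omega_x-be-af .
\]
We multiply by $W$, write $a\Omega_x=\rho\Omega_x-R\Omega_x$, and use
\[
\rho\Omega_x=(p^2-\tfrac14\rho_{xx})_x,\qquad \Omega=-\tfrac14(\ln\rho)_{xx}-\frac{p^2}{2\rho}.
\]
After integration by parts,
\begin{align*}
\frac d{dt}\int Wab\,dx=\int\Big[&(W_t+UW_x-WU_x)ab+W_x|\phi_x|^2-\frac{K_x}{2\rho}(\beta^2-p^2)-Wah_x\\
&-\tfrac14W_{xxx}\rho+\tfrac14K_{xxx}\ln\rho-W(be+af)\Big]dx .
\end{align*}
We add this to (\ref{dH0}). Since $U-W=V$ for both components and $\sum ah_x=\Gamma_x$, we arrive at the exact identity
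\begin{equation}\label{id}
\frac{dH}{dt}=-\int D\,dx+\sum\int\Big[\tfrac14V_{xxx}\rho+\tfrac14K_{xxx}\ln\rho-e(h+Wb)-f(J+Wa)\Big]dx,
\end{equation}
where
\begin{equation}\label{D}
D=V_x\Big(\sum|\phi_x|^2+\Gamma\Big)+\sum\Big[\frac{K_x}{2\rho}(\beta^2-p^2)-(W_t+UW_x-WU_x)\frac{a\beta}{\sqrt\rho}\Big].
\end{equation}

The expression $D$ is linear in the first derivatives of $\bar Y$. We substitute (\ref{der}) and then, under the average, replace $\bar Y$ by $Y(c_y)$ and $\rho_i$ by $R_i(c_y)$ in the coefficients. The first equation (\ref{S}) gives $w_iW_i'-W_iU_i'=w_iK_i'/R_i$. Therefore
\[
\tau D=\Big\langle\cD+O\big(|a_1|+|a_2|+\tau^{-2/3}\big)\,|Y'|\,|X|^2\Big\rangle ,
\]
where $X$ is held at its value at $(x,t)$. By (iii) and (\ref{sob}), $D\ge0$.

The dispersive terms in (\ref{id}) are equal to
\[
\frac14\sum_i\int\Big[\bar V_{xxx}a_i+\bar K_{i,xxx}\ln\frac{\rho_i}{\bar R_i}-\Big(\bar V_{xx}+\frac{\bar K_{i,xx}}{\bar R_i}\Big)\bar R_{i,x}\Big]dx,
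\]
which is $O(\tau^{-3/2}N+\tau^{-2})$ by (\ref{bounds}). The terms with $e$ and $f$ are $O(\tau^{-7/6}N)$. Thus
\begin{equation}\label{ineq}
\frac{dH}{dt}\le C(\tau^{-7/6}N+\tau^{-2}).
\end{equation}
Both powers of $\tau$ are integrable. The maximum $N_*$ of $N$ on our time interval obeys $N_*^2\le C[N(0)^2+T^{-1/6}N_*+T^{-1}]$, and hence $N_*\le C[N(0)+T^{-1/6}]$. For small $\varepsilon$ and large $T_0$ this is less than half of the bound assumed for $N$. By continuity, and because (\ref{sob}) bounds $\sup|\psi_i|$, the solution and the estimate extend to all $t$. This proves (\ref{main}).

The argument also tolerates a small mismatch $\mu$ in the left values of $\rho_1$ and $u_1$. We modify $R_1$ and $U_1$ linearly on a unit interval of $c$ to the left of the wave, so that they attain the prescribed values, and define $d$ with the modified profile. On the corresponding $x$-interval, of length $O(\tau)$, the residuals gain a term $O(\mu/\tau)$ and $D\ge-C\mu|X|^2/\tau$. This adds $C\mu\tau^{-1/2}N$ to (\ref{ineq}). Hence, with a smaller $\varepsilon$ if necessary,
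\begin{equation}\label{mis}
d(t)\le C\big[d(0)+T^{-1/6}+\mu\sqrt\tau\big]\qquad\text{as long as }\mu\sqrt\tau\le\varepsilon .
\end{equation}

\subsection{Polarization waves of arbitrary amplitude}

We now show that \emph{every regular polarization wave, continued by constants, has an admissible $V$. Thus (\ref{main}) and (\ref{conv}) hold for it. This includes the waves with a vacuum edge for all $n<n_c$ and all $0<\kappa<1$.}

On $[s_-,s_+]$ write $V=c-k(c)$, so that $W_i=w_i+k$, and continue $V$ by constants. Equations (\ref{S}) give $(R_iw_i)'=-R_i$, and so $K_i'=kR_i'-V'R_i$. For $q>0$, in the variables $b_i=\beta_i/\sqrt{R_i}$, the two forms become
\begin{equation}\label{split}
\cH=B+k\Pi+\frac12\sum_ip_i^2,\qquad
\cD=V'B+k\Theta+\frac12\sum_i\Big(3V'-k\frac{R_i'}{R_i}\Big)p_i^2 .
\end{equation}
Here $\Pi=\sum_ia_ib_i$, $\Theta=\sum_iR_i'(b_i^2/2-w_ia_ib_i/R_i)$ and, because $PQ=\kappa^2$,
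\begin{align*}
B&=\Gamma+\sum_i\big(\tfrac12R_ib_i^2+w_ia_ib_i\big)\\
&=\frac12\sum_iR_i\Big(b_i+\frac{w_ia_i}{R_i}\Big)^2+\frac12\Big(\sqrt{g_{11}P}\,a_1+\sqrt{g_{22}Q}\,a_2\Big)^2 .
\end{align*}
The form $B$ is nonnegative, and its kernel is spanned by $(a_i,b_i)=(R_i',U_i')$. On this vector
\[
\Pi=\sum_iR_i'U_i',\qquad \Theta=\frac32\sum_iR_i'U_i'^2 ,
\]
and both are positive by (\ref{signs}). By compactness, on any closed interval with $q>0$ there is a constant $\Lambda>\max_{i,c}R_i'/R_i$ such that $\Lambda B+\Pi$ and $\Lambda B+\Theta$ are positive definite. On that interval (\ref{split}) gives
\begin{equation}\label{suff}
\cH>0\ \text{ if }0<k\le1/\Lambda,\qquad\quad \cD>0\ \text{ if }k>0\text{ and }1-k'\ge\Lambda k .
\end{equation}
For a wave without a vacuum edge it is enough to take $k=1/\Lambda$.

Near a vacuum edge, condition (i) forces $V=U_2$, that is, $k=-w_2$. With this choice the forms (\ref{Hform}) and (\ref{Dform}) are continuous up to $c=s_-$. There $k=0$ and $V'=2/3$, so
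\begin{equation}\label{edge}
\cH=\tfrac12(p_1^2+p_2^2+\beta_2^2)+B_0,\qquad
\cD=p_1^2+\tfrac23(p_2^2+\beta_2^2+B_0),
\end{equation}
where
\[
2B_0=(\beta_1+\sqrt{g_{11}}\,v_1a_1)^2+g_{11}Pa_1^2+2g_{12}a_1a_2+g_{22}a_2^2 .
\]
Both forms are positive definite, since $|\theta|<\pi/2$ means $P>\kappa^2$. They remain so on some interval $[s_-,c_2]$ with $s_-<c_2<s_+$. We may assume that $-w_2$ increases there, because its derivative at $s_-$ is $1/3$.

It remains to join the two choices. Fix $c_1\in(s_-,c_2)$ and take $\Lambda$ for $[c_1,s_+]$. Put $k_1=-w_2(c_1)$ and $k_0=\min(k_1/2,1/\Lambda)$. Let $k=-w_2$ up to $c_1$, let $k$ fall linearly from $k_1$ to $k_0$ on $[c_1,c_1+\ell]$, and let $k=k_0$ from there to $s_+$. We choose $\ell\le c_2-c_1$ so small that $(k_1-k_0)/\ell\ge\Lambda k_1$. By (\ref{suff}), $\cD>0$ on the last two pieces and $\cH>0$ on the last one. On the middle piece $0<k\le-w_2$. The form $\cH$ is affine in $k$, nonnegative at $k=0$ and positive definite at $k=-w_2$, so it is positive definite there too. All of (i)--(iii) now hold for a sufficiently small $\gamma$.

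The set of initial data covered is not empty. Since $\sqrt{R_i}$ is Lipschitz, the step
\[
\psi_i(x,0)=\sqrt{R_i(x/T)}\exp\Big(\ii\int_0^xU_i(x'/T)\,dx'\Big)
\]
has $d(0)=O(T^{-1/2})$. For large $T$ the result applies to it and to all its small $H^1$ perturbations. By (\ref{main}), the first component of such a solution never vanishes, so the counterflow causes no phase slips in it at any time.

\subsection{Steps of arbitrary shape and composite waves}

When the second component is dilute, the initial profile need not resemble the simple wave, and density waves can be included. Fix $\rho_1^R$ and consider states close to $R_1=\rho_1^R$, $R_2=U_1=U_2=0$. At this base state the density modes $c=\pm\sqrt{g_{11}\rho_1^R}$ are simple eigenvalues, and (\ref{S}) gives
\[
U_1'=\tfrac23,\qquad U_2'=\tfrac23\nu,\qquad R_1'=\frac{2c}{3g_{11}},\qquad R_2'=0 .
\]
Nearby density rarefaction waves are thus integral curves of smooth vector fields. They preserve the sign of $R_2$, since $R_2'=-R_2U_2'/w_2$.

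Starting from the right state at rest, we pass through a right-going density wave of width $\delta_+\ge0$ in $c$, a plateau, a polarization wave ending at $R_2=0$, another plateau, and a left-going density wave of width $\delta_-\ge0$. Let $\delta=\sqrt n+\delta_++\delta_-$ be small. By (\ref{rel}), the polarization wave starts at $q,\theta=O(\delta)$. Equations (\ref{ode}) and (\ref{quad}) are analytic there, with $dc/dq\approx3m\sigma_1$. This wave is therefore regular, the $C^2$ norms on all pieces are bounded uniformly in $\delta$, and the whole structure differs from the base state by $O(\delta)$. The two vectors $(R_1',U_1')$ above are independent, so the resulting left states $(\rho_1^L,u_1^L)$ fill a sector with nonempty interior.

We take $V=U_2$ everywhere. Then (i) holds, and (ii) holds because $W_1=O(\delta)$. By continuity it is enough to check (iii) at the base state. For the polarization wave this is (\ref{edge}). For the density waves $K_1'/R_1=\frac23(1-\nu)$, and
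\[
\tfrac32\cD=\nu(p_2^2+\beta_2^2+\Gamma)+\tfrac12(3\nu-1)p_1^2+\tfrac12(1+\nu)\beta_1^2\pm(1-\nu)\sqrt{g_{11}}\,a_1\beta_1 .
\]
The minimum of $\Gamma$ over $a_2$ is $g_{11}(1-\kappa^2)a_1^2/2$. The form is therefore positive definite if
\begin{equation}\label{cond}
(1-\nu)^2<\nu(1+\nu)(1-\kappa^2),
\end{equation}
an inequality which also implies $3\nu>1$. For $g_{11}=g_{22}$ it reads $1-\kappa<\kappa(1+\kappa)^2$ and holds for all $0.36\le\kappa<1$. When $\delta_\pm=0$ it is not needed. In either case $\varepsilon$, $T_0$ and $C$ are independent of $\delta$.

Now fix any smooth profile $0\le\zeta(x)\le1$ such that $\zeta\to0$ as $x\to-\infty$, $\zeta\to1$ as $x\to+\infty$ and $\zeta'\to0$, all exponentially. Take the initial step
\[
\sqrt{\rho_1}=(1-\zeta)\sqrt{\rho_1^L}+\zeta\sqrt{\rho_1^R},\qquad u_1=(1-\zeta)u_1^L,\qquad \psi_2=\zeta\sqrt{\rho_2^R}.
\]
The integrand of $d(0)^2$ is $O(\delta^2)$ for $|x|\le CT$, and it is $\delta^2$ times an exponentially decaying function outside. Hence $d(0)\le C_\zeta\delta\sqrt T$. With $T=\delta^{-3/2}$, both terms on the right of (\ref{main}) are $O(\delta^{1/4})$. We conclude that \emph{if $\delta_\pm=0$ or (\ref{cond}) holds, then for every profile $\zeta$ and all sufficiently small $\delta$ one has $d(t)\le C_\zeta\delta^{1/4}$ for all $t\ge0$, and the solution converges to the self-similar structure in the sense of (\ref{conv}).}

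Finally, we return to the data of \cite{IK}, for which $\rho_1^L=R_1(s_-)$ but $u_1^L=0$. They miss the end state of the single polarization wave by $\mu=|U_1(s_-)|$. From $(R_iU_i)'=cR_i'$ we get $\int cR_2'\,dc=0$. Since $R_1'=-\nu R_2'/P$,
\[
R_1U_1\big|_{s_-}=\nu\int_{s_-}^{s_+}c\Big(\frac1P-1\Big)R_2'\,dc=O(n^{5/2}),
\]
where we used $c=O(\sqrt n)$, $1-P=O(n)$ and $\int R_2'\,dc=O(n)$. For every $\kappa<1$, the estimate (\ref{mis}) then gives $d(t)\le C_\zeta(n^{1/8}+n^{5/2}\sqrt t)$ up to times of order $n^{-5}$. The $L^2$ norm of $R_2(x/t)$ over the wave is of order $n^{5/4}\sqrt t$. Thus, for these data at rest, the simple wave describes the density with a small relative error for $n^{-9/4}\ll t\lesssim n^{-5}$.

\section{Conclusion}

We have determined when the polarization rarefaction wave joins a condensate at rest to the vacuum of one component, for all miscible repulsive interactions. It does so regularly exactly below a critical concentration. For equal intra-species constants and $n_c<n<1$, it ends on the threshold of the counterflow instability instead. Every regular wave has been proved to be stable for all times under the full GP equations and to be the self-similar limit of nearby solutions. For a dilute component the same holds for steps of any fixed smooth shape and, under condition (\ref{cond}), for composite structures with two density waves.

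The proof requires the initial deviation to have small energy, and the all-time statements require end states connected by rarefaction waves. It does not describe dispersive shock waves or the evolution above the critical concentration.

\end{document}
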